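\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pf}{\noindent\textbf{Proof}: }
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Source-Channel Separation under Outage for Arbitrary Sources and the Exact Cost of a Finite Interface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liang, Goldsmith and Effros proved that separation is optimal over composite channels under the distortion versus outage metric, for memoryless sources and, in the lossless case, for ergodic sources. We prove a separation theorem for arbitrary sources, distortion measures, channels and blocklengths, in which the two coders agree on several rates. We assume only that countably many reconstructions suffice to meet the distortion target. Any joint code can be replaced by a separation scheme whose outage probability is larger by at most $\delta$, at a cost of $2\log_2(1/\delta)+O(1)$ extra bits per block. The factor $2$ is optimal. We also express the minimum outage probability through one source curve and one channel curve.

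We then find the exact asymptotic worst-case loss of an interface with $k$ rates, for every $k$ and every outage level. The largest loss is $1/e$ for one rate and $1/(e^2-e)$ for two. In general it is the reciprocal of the expected number of uniform variables on $[0,1]$ needed for their sum to exceed $k$. For expected distortion with values in $[0,1]$ the worst-case loss is exactly $1/e$, and layered coding does not reduce it.
\end{abstract}

\section{Introduction}
A delay-limited system may see a single channel state for a whole block, and the transmitter often does not know that state. A natural requirement is then that a distortion target $D$ be met outside an outage event of probability $q$. Liang, Goldsmith and Effros \cite{LGE} showed that a discrete memoryless source can be sent in this sense if $R(D)<C_q$, and only if $R(D)\le C_q$. Here $R(D)$ is the rate-distortion function and $C_q$ is the capacity versus outage. They proved the lossless counterpart for stationary ergodic sources. In both cases the two coders need to agree on just one rate.

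Later separation theorems for general channels also restrict the source. Agarwal, Mitter and Sahai treated memoryless and $\psi$-mixing sources \cite{AMS,AMS2}. Elkayam and Feder \cite{EF} treated sources that satisfy a sphere-packing condition, and asked whether that condition can be relaxed and whether ergodic sources can be included. General sources were studied for lossless transmission by Vembu, Verd\'u and Steinberg \cite{VVS} and by Han \cite{Han}. For non-vanishing error, Han's conditions involve the joint law of the source and the channel input, and he observed that they do not take a separated form. Park, Abou-Faycal and Tajeddine \cite{PAT} recently studied outage in the compression of non-ergodic sources, and suggested combining it with channel outage.

At finite blocklength, general achievability and converse bounds are available \cite{KV,LA}, and for memoryless systems a single rate is known to be suboptimal in the second order \cite{WIK,KV}. A classical remedy is to divide the source blocks into classes and to protect the classes unequally \cite{Cs}. For lossless memoryless systems, Bocharova et al.\ \cite{Boch} showed that the error exponent of such a scheme approaches the joint random-coding exponent as the number of classes grows.

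In this work we compare multi-class separation directly with the best joint code, without stationarity, ergodicity or long blocks. Two resources govern the comparison: the number $k$ of rates, and the number $\log L$ of extra noiseless bits given to the channel code. We show that the worst-case loss in outage probability is of order $1/k+1/\sqrt L$. When $L$ is large we determine it exactly, for every $k$ and every outage level. For stationary sources we obtain a condition that extends the comparison of $R(D)$ with $C_q$. We find that one rate is optimal over all channels exactly when almost all ergodic components of the source have the same rate.

Section \ref{sec:metrics} defines the models and metrics, and Section \ref{sec:interface} describes the interface. Section \ref{sec:sep} proves the separation theorem. Section \ref{sec:k} gives the tradeoff between the number of rates and the outage probability, and Section \ref{sec:ed} turns to expected distortion. Section \ref{sec:con} concludes.

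\section{Models and Performance Metrics}\label{sec:metrics}
\subsection{Background: Source and Channel Curves}
We consider one block and display the blocklength $n$ only when taking limits. Alphabets are standard Borel, maps are measurable, and $\log$ has base $2$. The source block $V$ has law $P$. The channel maps an input $X$ to an output $Z=(S,Y)$, where the state $S$ is known only at the receiver. The source is independent of the state and of the channel noise. Input constraints are imposed by restricting the input alphabet.

For a distortion measure $d$ and a target $D$, the {\em ball} of a reconstruction $\hat v$ is $B(\hat v)=\{v:d(v,\hat v)\le D\}$. We assume that countably many balls cover $V$ almost surely. Some such assumption is needed: a continuous source can cross a noiseless analog channel with $D=0$, which no digital scheme can match. Blocks that lie in no ball defeat every code. They can be removed by conditioning, which scales all success probabilities equally.

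For $0<t<1$, let $M(t)$ be the least number of balls whose union has probability at least $t$. For $M>0$, let $\epsilon(M)$ be the infimum of the average error probability of channel codes with $\lceil M\rceil$ messages. Both curves are nondecreasing, the second because the worst message of a code can be discarded. For a sequence of channels and $0\le q<1$, put
\[
C_q=\sup\Big\{r:\limsup_{n\to\infty}\epsilon_n(2^{nr})\le q\Big\}.
\]
By \cite{VH}, this equals the information-density formula for $C_q$ used in \cite{LGE}.

\subsection{Distortion versus Outage}
A joint code consists of an encoder $X=f(V)$ and a decoder $\hat V=\phi(Z)$. The receiver may instead declare an outage on the basis of $Z$. The code {\em fails} if an outage is declared or the distortion exceeds $D$. We write $q^*$ for the infimum of the failure probability over all joint codes. Codes that never declare an outage suffice for this infimum.

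As in \cite{LGE}, the level $D$ is {\em outage-$q$ achievable} if a sequence of codes declares outage with limiting probability at most $q$, and exceeds $D$ with vanishing probability when no outage is declared. This implies $\limsup q_n^*\le q$. The stricter convention in which outage is declared from $S$ alone is treated after Theorem \ref{th:main}.

\section{Separation with a Multi-Rate Interface}\label{sec:interface}
We use the multi-class architecture of \cite{Cs,Boch}, adapted to a fidelity criterion.

\begin{definition}
{\em A $k$-rate separation scheme has at most $k$ disjoint finite message classes, of sizes $M_1,\dots,M_k$, and a null message. The source encoder maps $V$ to a message. Each non-null message has a fixed reconstruction, and is used only for blocks within distortion $D$ of it. A channel code carries the message, and decoding to the null message declares an outage. Let $\pi_j$ be the probability that class $j$ is used. Let $\kappa_j$ be the probability of correct decoding, averaged uniformly over class $j$. The success probability of the scheme is $\sum_j\pi_j\kappa_j$.}
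\end{definition}

This sum is the probability that a non-null message is delivered correctly when each class is relabeled at random. Some fixed relabeling does at least as well. We use randomized encoders freely, since averaging yields deterministic ones. The case $k=1$ is the architecture of \cite{LGE}. Table \ref{tab:int} lists the interfaces in the terminology of that paper.

\begin{table}[htbp]
\caption{Interface for $k$-rate separation schemes}\label{tab:int}\centering
\begin{tabular}{l|l}\hline
Negotiation & source curve $M(t)$, channel curve $\epsilon(M)$, agreed sizes $M_1,\dots,M_k$\\\hline
Transmitter & a class and an index in it, or the null message\\\hline
Receiver & a class and an index in it, or an outage indicator\\\hline
\end{tabular}
\end{table}

To measure overhead at a finite blocklength, we let the channel code also send one noiseless symbol from $\{1,\dots,L\}$. We call this the {\em side link}; $L=1$ means that there is none. Let $q_k(L)$ be one minus the supremum of the success probability of $k$-rate schemes, and let $q_\infty(L)=\inf_kq_k(L)$. A separation scheme without a side link is a joint code, so $q^*\le q_\infty(1)$.

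\section{Separation Optimality for Arbitrary Sources}\label{sec:sep}
\subsection{Transmission of a Single Block}
\begin{theorem}\label{th:main}
For every source, every channel and every integer $L\ge1$,
\[
q_\infty(L)\le q^*+\frac4{\sqrt L};
\]
conversely, for every $L\ge16$ there are a source and a composite channel with finite alphabets for which
\[
q_\infty(L)\ge q^*+\frac1{16\sqrt L}.
\]
\end{theorem}

Thus $2\log(1/\delta)+O(1)$ bits are necessary and sufficient to guarantee a loss of at most $\delta$.

For the direct part we borrow a device of \cite{AMS}: feed randomly drawn source blocks to the joint encoder, and recognize them at the receiver by their distortion. For a general source, one ball can contain too many of these blocks. We therefore rank the blocks by how hard they are to cover, and represent each class by blocks ranked just above it.

The ranking comes from greedy covering. Let $\mathcal U_i$ be the set not covered by $B(\hat v_1),\dots,B(\hat v_{i-1})$, and let
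\[
\sigma_i=\sup_{\hat v}P\big(B(\hat v)\cap\mathcal U_i\big).
\]
Stop if $\sigma_i=0$. Otherwise choose $\hat v_i$ so that $p_i=P(B(\hat v_i)\cap\mathcal U_i)\ge\sigma_i/2$. The $\sigma_i$ are nonincreasing, and they tend to zero because $\sum p_i\le1$. Hence the set that is never covered meets every ball in a null set. By our covering assumption it is itself null.

Let $K$ be the first index with $V\in B(\hat v_K)$. Divide the unit interval into consecutive left-open intervals $I_i$ of lengths $p_i$. Given $V$, draw the {\em rank} $T$ uniformly from $I_K$, so that $T$ is uniform on $(0,1)$. Let $P_{b,w}$ be the law of $V$ given $T\in(b,b+w]$, and let $N(a,b)$ be the number of intervals $I_i$ that meet $(a,b]$.

\begin{lemma}\label{le:cover}
If $0\le a<b<b+w\le1$, then for every $\hat v$,
\[
N(a,b)\,P_{b,w}(B(\hat v))\le2+\frac{2(b-a)}w.
\]
\end{lemma}
\pf Let $b\in I_i$. The event $T>b$ implies $V\in\mathcal U_i$, so $P_{b,w}(B(\hat v))\le\min\{1,\sigma_i/w\}$. All but at most two of the counted intervals lie inside $(a,b]$. Each of these has index at most $i$, and hence length at least $\sigma_i/2$. So $N(a,b)\le2+2(b-a)/\sigma_i$. Multiply the two bounds. \done

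Now fix a joint code $(f,\phi)$ with success probability $J$. Let $g(t)$ be its success probability given $T=t$, and put $\bar g(b)=\frac1w\int_b^{b+w}g(t)\,dt$. Since $g\le1$, the integral of $g$ over any interval of length $\ell$ in $[0,1]$ is at least $J-(1-\ell)$. Averaging over shifts gives
\begin{equation}\label{eq:avg}
\int_a^b\bar g(t)\,dt\ge J-(1-b+a),\qquad0\le a\le b\le1-w.
\end{equation}

\begin{lemma}\label{le:sub}
For $w>0$ and $0=x_0<x_1<\dots<x_k\le1-w$,
\[
1-q_k(L)\ge\sum_{j=1}^k(x_j-x_{j-1})\,\bar g(x_j)-\frac{2k+2x_k/w}L.
\]
\end{lemma}
\pf Class $j$ consists of the pairs $(j,i)$ for which $I_i$ meets $(x_{j-1},x_j]$. The reconstruction of $(j,i)$ is $\hat v_i$. The source encoder outputs $(j,K)$ if $T\in(x_{j-1},x_j]$, and the null message if $T>x_k$. Thus $\pi_j=x_j-x_{j-1}$.

For each message $\mu$ of class $j$, draw a surrogate block $V_\mu\sim P_{x_j,w}$ and a uniform label $H_\mu\in\{1,\dots,L\}$, all independently. To send $\mu$, put $f(V_\mu)$ on the channel and $H_\mu$ on the side link. A fixed input is used for the null message. On receiving $(Z,h)$, the decoder lists the messages $\mu'$ with $H_{\mu'}=h$ and $V_{\mu'}\in B(\phi(Z))$. It accepts a list with exactly one entry and otherwise declares an outage.

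A transmitted message of class $j$ is listed with probability $\bar g(x_j)$. For every other message, $(V_{\mu'},H_{\mu'})$ is independent of $(Z,h)$. By Lemma \ref{le:cover}, some wrong message is listed with probability at most
\[
\frac1L\sum_{j=1}^k\Big(2+\frac{2(x_j-x_{j-1})}w\Big)=\frac{2k+2x_k/w}L.
\]
Subtracting this probability proves the lemma. \done

\noindent\textbf{Proof of Theorem \ref{th:main}}: {\em Achievability}: Take $w=1/(k+1)$ and $x_j=jw$. The sum in Lemma \ref{le:sub} is then $\int_w^1g\ge J-w$, so
\begin{equation}\label{eq:kL}
q_k(L)\le q^*+\frac1{k+1}+\frac{4k}L.
\end{equation}
Choose $k=\lfloor\sqrt L/2\rfloor$. For $L<4$ there is nothing to prove.

{\em Converse}: See Appendix \ref{app:lower}. \done

The estimates in Lemma \ref{le:sub} also hold conditionally on any set of channel states. Suppose a joint code declares outage from $S$ alone, and fails with conditional probability $\eta$ in the other states. Condition on those states and take $k=1$ and $x_1=1-w$. Then $\bar g(x_1)\ge1-\eta/w$, so the separation scheme fails there with probability at most $w+(\eta+2/L)/w$. Optimizing $w$ gives the bound $2\sqrt{\eta+2/L}$. Under this stricter convention, therefore, one rate and any slowly growing $L$ suffice for every source, with the same outage states.

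\subsection{The Minimum Outage Probability}
The next result uses no side link. Here $L$ is only a margin in the code sizes.

\begin{theorem}\label{th:formula}
For every source, every channel and every integer $L\ge1$,
\[
\int_0^1\epsilon\Big(\frac{M(t)}L\Big)dt-\frac3{\sqrt L}\;\le\;q^*\;\le\;q_\infty(1)\;\le\;\int_0^1\epsilon\big(LM(t)\big)\,dt+\frac2{\sqrt L}.
\]
\end{theorem}

The upper bound is obtained from source codes and channel codes that are designed without reference to each other.

\medskip
\pf {\em Achievability}: Let $k=\lfloor\sqrt L\rfloor$ and $M_j=M(j/(k+1))$. Class $j$ is a set of $M_j$ balls that covers probability at least $j/(k+1)$. The source encoder uses the first class that covers $V$, so $\pi_1+\dots+\pi_j\ge j/(k+1)$.

For each $j$ take a channel code with $LM_j$ indices and error probability arbitrarily close to $\epsilon(LM_j)$. Give each message of class $j$ an independent uniform index of that code, and use a fixed input for the null message. The receiver runs all $k$ decoders. It lists the messages whose index is returned by the decoder of their own class, and accepts only a list with one entry. A wrong message is listed with probability at most $\sum_jM_j/(LM_j)=k/L$.

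The numbers $G_j=1-\epsilon(LM_j)$ are nonincreasing, so summation by parts gives
\[
1-q_k(1)+\frac kL\ge\frac1{k+1}\sum_{j=1}^kG_j\ge\int_{1/(k+1)}^1\big[1-\epsilon(LM(t))\big]dt.
\]
Finally, $1/(k+1)+k/L\le2/\sqrt L$.

{\em Converse}: We may assume $L>2$. Put $w=\sqrt{2/L}$, and fix a joint code and $0<t\le1-w$. The first $N(0,t)$ greedy balls cover probability at least $t$, so $N(0,t)\ge M(t)$.

Form a channel code from $\lceil N(0,t)/L\rceil$ surrogates drawn from $P_{t,w}$, and decode as in Lemma \ref{le:sub} without labels. There are fewer than $N(0,t)/L$ wrong messages. By Lemma \ref{le:cover}, one of them is listed with probability at most $(2+2t/w)/L\le2/(wL)$. Hence
\[
1-\epsilon(M(t)/L)\ge\bar g(t)-\frac2{wL}.
\]
Integrate over $(0,1-w)$ and apply \eqref{eq:avg}. The total loss is at most $w+2/(wL)<3/\sqrt L$. \done

\subsection{Stationary Sources}
We say that a sequence of sources has {\em limiting rate} $R$, a finite random variable, if $\frac1n\log M_n(T)\to R$ in distribution for uniform $T$.

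Consider a stationary source with finite source and reconstruction alphabets and a single-letter distortion measure with $\min_{\hat v}d(v,\hat v)=0$. For $D>0$ its limiting rate is $R_\Theta(D)$, the rate-distortion function of its random ergodic component $\Theta$. For lossless transmission it is the entropy rate of $\Theta$. Appendix \ref{app:stat} derives these facts from the classical theorems.

\begin{corollary}\label{co:asy}
Let the source have limiting rate $R$, let the channel be arbitrary, and let $0\le q<1$.

(a) If $\limsup_n\E\,\epsilon_n(2^{n(R+\gamma)})\le q$ for some $\gamma>0$, then $D$ is outage-$q$ achievable by separation schemes without a side link; conversely, if $D$ is outage-$q$ achievable, then $\limsup_n\E\,\epsilon_n(2^{n(R-\gamma)})\le q$ for every $\gamma>0$.

(b) Let $C\ge0$ be a finite random variable, independent of $R$, with $\Pr\{R=C\}=0$. Suppose $\epsilon_n(2^{nr})\to\Pr\{C<r\}$ whenever $r$ is not an atom of $C$. Then $q_n^*\to\Pr\{R>C\}$. Moreover, for fixed $k$ and $\log L_n=o(n)$,
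\begin{equation}\label{eq:hit}
1-q_{k,n}(L_n)\to\sup_{r_1,\dots,r_k}\Pr\{R\le r_j\le C\text{ for some }j\}.
\end{equation}
\end{corollary}

\pf The monotone functions $\frac1n\log M_n(t)$ converge almost everywhere to the quantile function of $R$. Theorem \ref{th:formula} with $L=n$ therefore gives
\[
\E\,\epsilon_n(2^{n(R-\gamma)})-o(1)\le q_n^*\le q_{\infty,n}(1)\le\E\,\epsilon_n(2^{n(R+\gamma)})+o(1).
\]
In the construction of that theorem, an undeclared failure requires a wrong message to be listed. On average this has probability at most $n^{-1/2}$. Discard the realizations of the code for which it exceeds $n^{-1/4}$; by Markov's inequality they have probability at most $n^{-1/4}$. Some remaining realization has failure probability at most the average plus $o(1)$. This proves (a). Fatou's lemma and $\gamma\to0$ give the first claim of (b).

For $r_1\le\dots\le r_k$ and $r_0=-\infty$, the probability in \eqref{eq:hit} equals
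\begin{equation}\label{eq:stair}
\sum_{j=1}^k\Pr\{r_{j-1}<R\le r_j\}\Pr\{C\ge r_j\}.
\end{equation}
Since $R$ and $C$ have no common atom, the supremum may be restricted to positive rates that are atoms of neither. For such rates, the construction of Theorem \ref{th:formula} with $M_j=\lceil2^{nr_j}\rceil$ and $L=n$ attains \eqref{eq:stair} in the limit.

For the reverse inequality, take any sequence of schemes and order the classes by size. Pass to a subsequence on which $\pi_j$ and $\kappa_j$ converge and $\frac1n\log M_j\to r_j\in[0,\infty]$. The first $j$ classes use at most $kM_j$ balls, so in the limit $\pi_1+\dots+\pi_j\le\Pr\{R\le r_j\}$.

Now group the messages of class $j$ by their side symbol. Groups smaller than $M_j/(nL_n)$ hold at most a fraction $1/n$ of the class, and every other group is a code for the channel alone. Thus
\[
\kappa_j\le\frac1n+1-\epsilon_n\Big(\frac{M_j}{nL_n}\Big),
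\]
and in the limit $\kappa_j\le\Pr\{C\ge r_j\}$. Summation by parts bounds $\sum\pi_j\kappa_j$ by \eqref{eq:stair}. \done

When $R$ is constant, part (a) says that $R<C_q$ is sufficient and $R\le C_q$ is necessary, and one class of rate $R+\gamma/2$ is enough. This recovers Theorems 1 and 2 of \cite{LGE} and extends the second to ergodic sources.

When $R$ is not constant, choose non-atoms $r_1<r_2$ with $0<F_1<F_2$, where $F_i=\Pr\{R\le r_i\}$. Let the channel be noiseless, with capacity equally likely to be $r_1$ or $r_2$. Joint coding succeeds with limiting probability $(F_1+F_2)/2$, whereas one rate gives only $\max\{F_1,F_2/2\}$. So the single-rate theorem holds over all channels exactly when $R$ is constant.

\subsection{Example: A Gaussian Source with Random Variance over a Slowly Fading Channel}
Let the source be i.i.d.\ $\mathcal{CN}(0,\sigma^2)$ given $\sigma^2$, with squared-error distortion. Let the channel have power constraint $\mathsf P$, unit noise variance and power gain $\Gamma$. Take $\sigma^2$ and $\Gamma$ to be independent exponential variables of mean one. The usual Gaussian formulas give $R=\max\{0,\log(\sigma^2/D)\}$ and $C=\log(1+\mathsf P\Gamma)$. Corollary \ref{co:asy} yields the limits
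\[
q^*=\frac{e^{-D}}{1+D\mathsf P},\qquad q_1=1-\max_{a\ge0}\big(1-e^{-D(1+\mathsf Pa)}\big)e^{-a}.
\]
For $D=0.1$ and $\mathsf P=1000$ these are about $0.009$ and $0.054$. A single rate thus has six times the outage probability that multi-rate separation attains.

\section{Interface Complexity under Distortion versus Outage Metric}\label{sec:k}
We now ask how much can be lost with $k$ rates. Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$. For $\beta>0$ define
\[
m_\beta(\lambda)=\sum_{i\ge0}\beta^i\Pr\{U_1+\dots+U_i\le\lambda\}.
\]
For $\lambda\ge0$ the $i$th term is at most $(\beta\lambda)^i/i!$, so the series converges. Also define
\begin{equation}\label{eq:Q}
Q_k(q)=\inf_{\beta>0}\Big\{1-\frac{1-q-1/m_\beta(k)}\beta\Big\}.
\end{equation}

\begin{theorem}\label{th:k}
For every source and channel, all integers $k,L\ge1$ and all $\beta>0$,
\begin{equation}\label{eq:kbound}
q_k(L)\le1-\frac{1-q^*-1/m_\beta(k)}\beta+\frac3{\sqrt{\beta L}}+\frac{2k}L.
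\end{equation}
Conversely, for every $k$ and $0<q<1$ there are a mixture of binary memoryless sources and a composite binary symmetric channel for which, under lossless transmission,
\[
q_n^*\to q\qquad\text{and}\qquad q_{k,n}(L_n)\to Q_k(q)\quad\text{whenever }\log L_n=o(n).
\]
The maximum of $Q_k(q)-q$ over $0<q<1$ is $1/m_1(k)$.
\end{theorem}

The direct part draws the class boundaries at random, so that all but the lowest ranks are used equally often as surrogates. The converse uses a source and a channel for which every such draw is optimal. For $k=\beta=1$ the underlying optimization is that of pricing under minimax regret, whose value $1/e$ was found by Bergemann and Schlag \cite{BS}.

\medskip
\pf Fix $\beta$, and put $\Delta=1/m_\beta(k)$ and $x(\lambda)=\Delta m_\beta(\lambda)$ for $\lambda\le k$. Then $x=0$ on the negative axis, $x(0)=\Delta$ and $x(k)=1$. Conditioning on $U_1$ gives
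\begin{equation}\label{eq:ren}
x(\lambda)=\Delta+\beta\int_{\lambda-1}^\lambda x(t)\,dt,\qquad0\le\lambda\le k.
\end{equation}
On $[0,k]$ the function $x$ is Lipschitz and strictly increasing. At non-integer points of this interval,
\begin{equation}\label{eq:dde}
x'(\lambda)=\beta\,[x(\lambda)-x(\lambda-1)].
\end{equation}

{\em Achievability}: Let $w=\sqrt{2\beta/L}$. If $w\ge1$, the right side of \eqref{eq:kbound} exceeds one. Otherwise let $U$ be uniform on $(0,1)$, and apply Lemma \ref{le:sub} with $x_j=(1-w)\,x(U+j-1)$ for $0\le j\le k$. By \eqref{eq:dde} and \eqref{eq:avg}, the sum in that lemma has mean
\[
\frac1\beta\int_0^k(1-w)\,x'(\lambda)\,\bar g\big((1-w)x(\lambda)\big)d\lambda=\frac1\beta\int_{(1-w)\Delta}^{1-w}\bar g(t)\,dt\ge\frac{J-\Delta-w}\beta.
\]
Since $w/\beta+2/(wL)<3/\sqrt{\beta L}$, we obtain \eqref{eq:kbound}.

{\em Converse}: Let $A$ and $k-A'$ be independent, each with distribution function $x$ on $[0,k]$. For $\lambda\ge0$ put $y(\lambda)=\Pr\{A'\ge\lambda\}=x(k-\lambda)$. We first find the largest probability with which $k$ fixed points can hit the interval $[A,A']$.

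For $0\le b\le k$, the probability that the interval contains $b$ and has length less than one is
\[
c(b)=\Pr\{A\le b\le A'<A+1\}=\int_{(b-1,b]}[y(b)-y(t+1)]\,dx(t).
\]
The only atom of $dx$ is at $0$. It contributes $\Delta[y(b)-y(1)]$ for $b<1$, which tends to zero as $b\to1$. Hence $c$ is continuous on $[0,k]$. At non-integer points, \eqref{eq:dde} gives $y'(b)=-\beta[y(b)-y(b+1)]$, and so
\[
c'(b)=y'(b)[x(b)-x(b-1)]+x'(b)[y(b)-y(b+1)]=0.
\]
Thus $c$ is a constant.

By the union bound, any $k$ points hit $[A,A']$ with probability at most $\Pr\{A'\ge A+1\}+kc$. For every $u\in(0,1)$ the points $u,u+1,\dots,u+k-1$ attain this bound. Indeed, they hit every closed subinterval of $[0,k]$ of length at least one, and they hit a shorter interval at most once. Averaging their hitting probability over $u$, we find that the maximum is
\[
\int_0^k[x(\lambda)-x(\lambda-1)]\,y(\lambda)\,d\lambda=\frac1\beta\int_0^kx'(\lambda)y(\lambda)\,d\lambda=\frac{J_\beta-\Delta}\beta,
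\]
where $J_\beta=\Pr\{A\le A'\}$.

Let the source be Bernoulli with random entropy $R=(1+A)/(k+2)$. Let the channel be binary symmetric with random capacity $C=(1+A')/(k+2)$. These variables have no common atom. Uniform random coding and the strong converse, applied in each state, give the channel hypothesis of Corollary \ref{co:asy}(b). Therefore
\[
q_n^*\to1-J_\beta,\qquad q_{k,n}(L_n)\to1-\frac{J_\beta-\Delta}\beta.
\]
The last limit is at least $Q_k(1-J_\beta)$ by \eqref{eq:Q}. It is at most $Q_k(1-J_\beta)$ by \eqref{eq:kbound} with $L_n=n$.

It remains to see that $J_\beta$ takes every value in $(0,1)$. It is continuous in $\beta$, and $J_\beta\ge\Delta\to1$ as $\beta\to0$. By \eqref{eq:ren}, $x(k-\eta)\le1/(\beta\eta)$ for $0<\eta\le1$. So $A\to k$ and $A'\to0$ in probability as $\beta\to\infty$, and $J_\beta\to0$.

Finally, the choice $\beta=1$ in \eqref{eq:Q} shows that $Q_k(q)-q\le1/m_1(k)$, and equality holds at $q=1-J_1$. \done

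The number $m_1(k)$ is the expected number of uniform variables needed for their sum to exceed $k$. Wald's identity gives $2k<m_1(k)<2k+2$, and solving \eqref{eq:dde} gives Table \ref{tab:k}. Together with Theorem \ref{th:main} and \eqref{eq:kL}, this shows that the supremum of $q_k(L)-q^*$ over all sources and channels is within absolute constant factors of $1/k+1/\sqrt L$.

\begin{table}[htbp]
\caption{Largest asymptotic loss in outage probability with $k$ rates}\label{tab:k}\centering
\begin{tabular}{c|ccc}\hline
$k$&1&2&3\\\hline
$m_1(k)$&$e$&$e^2-e$&$e^3-2e^2+e/2$\\
$1/m_1(k)$&0.368&0.214&0.150\\\hline
\end{tabular}
\end{table}

For small outage probabilities, write the expression in \eqref{eq:Q} as $q/\beta+h(\beta)$. The function $h$ is continuous, is positive, and tends to one as $\beta\to\infty$. As $\beta\to0$,
\[
m_\beta(k)=\frac1{1-\beta}-\frac{\beta^{k+1}}{(k+1)!}+O(\beta^{k+2}),
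\]
so $h(\beta)\sim\beta^k/(k+1)!$. Hence $Q_k(q)$ is of order $q^{k/(k+1)}$ as $q\to0$. The square root at $k=1$ parallels the factor of at most two between joint and separate error exponents for memoryless systems \cite{ZAC}.

\section{Separation Loss under Expected Distortion Metric}\label{sec:ed}
It was shown by example in \cite{LGE} that separation is suboptimal for expected distortion. We now determine the largest possible loss. Let $d$ be any distortion measure with values in $[0,1]$, and let the channel have a density with respect to a $\sigma$-finite measure.

Denote by $D^*$ the infimum of the expected distortion of joint codes. Denote by $D_1(L)$ the corresponding infimum for a fixed-rate source code followed by a randomly relabeled channel code with a side link. Every channel decoding error is charged distortion one.

\begin{theorem}\label{th:ed}
For every such source and channel,
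\[
D_1(L)\le D^*+\frac1e+4L^{-1/4}.
\]
The constant $1/e$ cannot be reduced, even for memoryless sources. The worst-case asymptotic loss remains $1/e$ for multi-resolution source codes combined with broadcast channel codes, with any number of layers.
\end{theorem}

Here the ranking is by information density. The source code uses rejection sampling, as in channel simulation \cite{HJMR}.

\medskip
\pf {\em Achievability}: Put $w=L^{-1/4}$; we may assume $w<1$. Fix a joint code and let $J=1-\E d(V,\phi(Z))$. Let $\rho(v,z)$ be the density of $P_{Z|V=v}$ with respect to $P_Z$. Let $r(v,\cdot)$ be the quantile function of $\rho(V,Z)$ given $V=v$. The randomized probability transform gives a uniform variable $T$, independent of $V$, with $\rho(V,Z)=r(V,T)$ almost surely. For $w<t<1$ define
\[
u(t)=\E\big[1-d(V,\phi(Z))\,\big|\,t-w<T\le t\big].
\]
Choose $\tau>0$ with $\Pr\{r(V,t)\le\tau\}\ge1-w$ and $\Pr\{r(V,t)\ge\tau\}\ge w$.

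The source code has $M=\lceil\tau/w^2\rceil$ words $\phi(Z_i)$, with $Z_i$ drawn independently from $P_Z$. If $r(v,t)\le\tau$, the law of $Z$ given $V=v$ and $t-w<T\le t$ has density at most $\tau/w$. Rejection sampling selects a $Z_i$ with this law, except with probability $(1-w/\tau)^M\le e^{-1/w}\le w$. So the source code has expected distortion at most $1-u(t)+2w$.

For the channel code, draw $\lceil M/L\rceil$ surrogates $V_i$ from $P$ conditioned on $r(V,t)\ge\tau$. Send $f(V_i)$, and list the indices with $\rho(V_i,Z)\ge\tau$. The true index is listed with probability at least $1-t$. The output law is at most $P_Z/w$, so each wrong index is listed with probability at most $1/(w\tau)$ by Markov's inequality. There are at most $(M-1)/L\le\tau w^2$ wrong indices. With the side link we thus carry at least $M$ messages with success probability at least $1-t-w$.

Concatenation gives $u(t)(1-t)\le s$ for all $w<t<1$, where $s=1-D_1(L)+3w$. If $s\ge1$, the claim is trivial. Otherwise, as in \eqref{eq:avg},
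\[
J-w\le\int_w^1u(t)\,dt\le\int_0^1\min\Big\{1,\frac s{1-t}\Big\}dt=s-s\ln s\le s+\frac1e.
\]

{\em Converse}: Let the source be memoryless and uniform on $a$ letters, with Hamming distortion. Let the channel be an $a$-ary erasure channel that delivers each letter with probability $S$. Take $\Pr\{S\ge t\}=\min\{1,1/(et)\}$ for $0<t\le1$, and round $S$ down to a fine finite grid $\{c_i\}$. Uncoded transmission has distortion at most $1-\E S$, which is arbitrarily close to $1-2/e$.

The source satisfies $R(D)\ge(1-D)\log a-1$. By the proof of Corollary \ref{co:asy}, a single rate $t\log a$ is decoded with limiting probability at most $\Pr\{S\ge t\}\le1/(et)$, for any fixed $L$. So the limiting distortion is at least $1-1/e-1/\log a$.

In a layered scheme, let $R_i\log a$ be the rate of the layer decoded in the states $S\ge c_i$. The capacity region of the erasure broadcast channel with degraded message sets is $\sum_iR_i/c_i\le1$ \cite{BoS}. The expected decoded rate is therefore at most $\max_ic_i\Pr\{S\ge c_i\}\log a\le(\log a)/e$, which gives the same distortion bound. Let $a\to\infty$. \done

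\section{Conclusions}\label{sec:con}
Under the distortion versus outage metric, separation needs no stationarity, ergodicity or long blocks once the interface carries several rates. A loss of $\delta$ requires, in the worst case, on the order of $1/\delta$ rates and $2\log(1/\delta)+O(1)$ extra bits. With $k$ rates, the exact asymptotic worst case at outage level $q$ is $Q_k(q)$. Under expected distortion the worst-case loss is $1/e$, however many layers are used. The best constant in Theorem \ref{th:main}, which lies between $1/16$ and $4$, is left open.

\appendices
\section{Lower Bound on the Overhead}\label{app:lower}
Let $L\ge16$ and $N=\lceil7\sqrt L\rceil$, so that $N\le7.25\sqrt L\le2L$. Write $[N]=\{1,\dots,N\}$, and let $n_a=\nu^a$ for $a\in[N]$. The terms $o(1)$ below refer to the integer $\nu\to\infty$ and are uniform over schemes.

{\em Source}: $V=(A,U)$, where $A$ is uniform on $[N]$ and $U$ is uniform on $[n_A]$. A reconstruction is an array $y=(y_{a,b})$ with $a\in[N]$, $b\in\{0,1\}$ and $y_{a,b}\in[n_a]$. It meets the distortion target exactly when $U\in\{y_{A,0},y_{A,1}\}$.

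{\em Channel}: The input is a pair $(j,u)$ with $j\in[N]$ and $u\in[n_j]$. The state $S$ is uniform on $[N]$. The channel draws an array $Y$ with independent uniform entries. If $j\le S$, it overwrites one of $Y_{j,0},Y_{j,1}$, chosen by a fair coin, with $u$. Given $S=s$, uncoded transmission succeeds with probability at least $s/N$.

{\em Analysis}: The success probability of a separation scheme is an average over deterministic systems, so fix one. Let a non-null message $\mu$ use the input $(j_\mu,u_\mu)$ and the side symbol $h_\mu$. Let $p(\mu,a)$ be the probability that $\mu$ is sent and $A=a$. A ball contains at most two blocks with $A=a$, so $p(\mu,a)\le2/(Nn_a)$. Put
\[
\alpha_a=N\sum_{\mu:\,j_\mu=a}p(\mu,a)\le1,\qquad\Sigma_s=\sum_{a\le s}\alpha_a.
\]
Condition on $S=s$, and divide the successful transmissions into three parts according to $a=A$ and $j=j_\mu$.

First, suppose $j<a$ or $j>s$. For fixed $a$, these inputs produce at most $L(1+n_1+\dots+n_{a-1})$ distinct output laws. Among messages that share a law, the probabilities of correct decoding sum to at most one. Since $p(\mu,a)\le2/(Nn_a)$, this part is $o(1)$.

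Second, suppose $a<j\le s$. This part is at most $\frac1N\sum_{a<s}(1-\alpha_a)$.

Third, suppose $a=j\le s$. Let $\omega_a(u,h)\in[0,1]$ be the largest value of $Nn_ap(\mu,a)/2$ among messages with $(j_\mu,u_\mu,h_\mu)=(a,u,h)$, or zero if there is none. Relative to a uniform array, the input $(a,u)$ has likelihood ratio
\[
\frac{n_a}2\big(\mathbf 1\{y_{a,0}=u\}+\mathbf 1\{y_{a,1}=u\}\big).
\]
The decoder names one message for each $(y,h)$. Hence this part is at most
\[
\frac1N\sum_{h=1}^L\E\max_{a\le s,\,b}\omega_a(Y_{a,b},h)+o(1),
\]
where $Y$ is uniform and the last term accounts for the ties $Y_{a,0}=Y_{a,1}$.

Independent variables $\xi_i\in[0,1]$ satisfy $\E\max\xi_i\le1-\prod(1-\E\xi_i)$. So the $h$th expectation is at most $\chi(z_h)$, where
\[
\chi(z)=1-\big(\max\{1-z,0\}\big)^2,\qquad z_h=\sum_{a\le s}\E\,\omega_a(Y_{a,0},h).
\]
The definitions give $\sum_hz_h\le\Sigma_s/2\le L$. Since $\chi$ is concave and nondecreasing,
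\[
\sum_h\chi(z_h)\le L\chi\Big(\frac{\Sigma_s}{2L}\Big)=\Sigma_s-\frac{\Sigma_s^2}{4L}.
\]

Add the three parts and average over $s$. The loss relative to uncoded transmission is at least
\[
\frac1{N^2}\sum_{s=1}^N\Big(1-\alpha_s+\frac{\Sigma_s^2}{4L}\Big)-o(1).
\]
If $\sum_s(1-\alpha_s)\ge N/2$, the main term is at least $1/(2N)\ge1/(14.5\sqrt L)$. Otherwise $\Sigma_s\ge s-N/2$ for every $s$, so $\sum_s\Sigma_s^2\ge N^3/24$. The main term is then at least $N/(96L)\ge7/(96\sqrt L)$. Both bounds exceed $1/(16\sqrt L)$, so a large $\nu$ proves the converse of Theorem \ref{th:main}. \done

\section{The Limiting Rate of a Stationary Source}\label{app:stat}
Let $F_n(r)$ be the largest probability covered by at most $2^{nr}$ balls. This is the distribution function of $\frac1n\log M_n(T)$. For $D>0$ it suffices to show that
\[
\Pr\{R_\Theta(D)<r\}\le\liminf_nF_n(r)\le\limsup_nF_n(r)\le\Pr\{R_\Theta(D)\le r\}.
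\]
The strong converse for ergodic sources \cite{Kieffer} states that, if $r<R_\theta(D)$, any $2^{nr}$ balls have vanishing probability under $\theta$. Dominated convergence gives the last inequality.

Suppose $R_\theta(D)<r$. By continuity of $R_\theta$ at $D$ and the source coding theorem for ergodic sources \cite[Sec.~7.2]{Berger}, some block code of rate below $r$ has expected distortion below $D$ under $\theta$. There are countably many block codes. Hence finitely many of them serve all such $\theta$ outside a set of arbitrarily small probability.

For each of these codes, of length $b$ say, form all concatenations of its words at each of the $b$ offsets, and pad the ends with a fixed letter to length $n$. For large $n$ this gives fewer than $2^{nr}$ words in total. The best distortion at each offset, averaged over the offsets, is a sliding time average up to $O(1/n)$. By the ergodic theorem it converges to a value below $D$ under every $\theta$ that the code serves. So some offset meets the target with probability tending to one, which proves the first inequality.

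For lossless transmission, the Shannon-McMillan-Breiman theorem for stationary sources \cite[Ch.~3]{Gray} states that $-\frac1n\log P(V^n)$ converges almost surely to the entropy rate of $\Theta$. The claim follows because, for every $\gamma>0$,
\[
\Pr\{P(V^n)\ge2^{-nr}\}\le F_n(r)\le\Pr\{P(V^n)\ge2^{-n(r+\gamma)}\}+2^{-n\gamma}.
\]

\end{document}
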